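# On the independence of the variable Gelfand–Fuks classes of real foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cohomology $H^\bullet(WO_n)$ of the Lie algebra of formal vector fields, relative to the orthogonal group, is spanned by rigid and by variable classes. We show that in all degrees up to $(8n-7)/3$ the variable classes are linearly independent as characteristic classes of real smooth foliations of codimension $n$. In this range the kernel of the Bott–Haefliger homomorphism therefore consists of rigid classes. The foliations are assembled from flat bundles with holonomy in $\mathrm{SL}_M(\mathbb Q)$, and the main step is to make bundles of odd rank available for this purpose.

Keywords: Lie algebra of vector fields, Gelfand–Fuks cohomology, secondary characteristic class, Haefliger structure

&nbsp;

The Virasoro cocycle leads two lives. It defines a central extension of the Lie algebra of vector fields on the circle, and it is the fiber integral of the Godbillon–Vey class. Since that class does not vanish on foliations, the cocycle remains non-trivial on the diffeomorphism group with the discrete topology.

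In higher dimensions the Lie algebra side is well understood. Billig and Neeb [BN08] classify the analogues of the Virasoro cocycle on parallelizable manifolds. Their work rests on the cohomology of the Lie algebra $W_n$ of formal vector fields, for which Vey gave an explicit basis. The other side is an old problem: which of these classes are non-zero on actual foliations? In the form going back to Bott and Haefliger [BH72], it asks whether the characteristic homomorphism
$$\lambda\colon H^\bullet(WO_n)\cong H_c^\bullet(W_n,\mathrm O_n)\to H^\bullet(B\Gamma_n,\mathbb R)$$
is injective, where $B\Gamma_n$ classifies real smooth foliations of codimension $n$.

Above degree $2n$, the Vey basis ([Go74]) consists of the monomials
$$y_i\,y_K\,s_J,\qquad |J|\le n<i+|J|.$$
Here $s_J$ is the product of traces of powers of the curvature indexed by a partition $J$, and $y_k$ is the transgression of $s_k$. The elements of $\{i\}\cup K$ are odd and at most $n$. The index $i$ is smaller than the elements of $K$ and does not exceed any odd part of $J$.

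A monomial with $i+|J|>n+1$ comes from codimension $n+1$. Such classes are called *rigid*, because they are constant under deformations ([He73]). The monomials with $i+|J|=n+1$ are called *variable*. They include all generalized Godbillon–Vey classes $y_1y_Ks_J$.

Our main result (Theorem IV.1) is that for $n\ge 6m$ the variable classes with $K\subseteq\{3,5,\dots,2m-1\}$ are linearly independent in $H^\bullet(B\Gamma_n,\mathbb R)$, with no condition on $i$ or $J$. Among them are $2^{m-1}p(n)$ generalized Godbillon–Vey classes, where $p$ is the partition function. We deduce that
$$\ker\big(\lambda\colon H^k(WO_n)\to H^k(B\Gamma_n,\mathbb R)\big)\ \text{ consists of rigid classes for }\ k\le 2n+4\lfloor n/6\rfloor+1 .$$
We also show that for each such $K$ the classes vary independently, up to a subspace of dimension at most $(n+3)/2$ (Theorem IV.3).

This falls short of the injectivity of $\lambda$. We prove nothing about the rigid classes, nor about variable classes for which $K$ has an element larger than about $n/3$.

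Thurston [Th72] and Rasmussen [Ra80] established the variation of the secondary classes in codimensions one and two. For general $n$, Kamber–Tondeur [KT79] and Baker [Ba78] obtained independent families from locally homogeneous foliations. Heitsch [He78] obtained larger families by deforming flat sphere bundles, and Hurder [Hu81], [Hu24] extended these results for foliations with trivial normal bundle. A general independence statement was announced by Fuks [Fu77], but to our knowledge no complete proof has appeared. See [Hu23] for a recent account.

The closest of these works is [He78], and Section II below is essentially a bordism version of Heitsch's construction. It needs flat bundles with non-zero Euler class, hence of even rank, and for this reason it misses some classes for every $K\neq\emptyset$ (Remark II.6). Section III contains the new ingredient. A flat bundle of odd rank yields a cobordism with an unwanted boundary component. We show how to deal with this component, using a Heisenberg group and the theorem of Borel and Yang on the cohomology of $\mathrm{SL}_M(\mathbb Q)$. As in [BN08], where $\overline\Psi_k$ is studied through $d\circ\overline\Psi_k=\Psi_k$, we study a cocycle through its exterior differential.

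### Notation and conventions

Let $S=\mathbb R[s_1,s_2,\dots]$ be the algebra of symmetric functions, with power sums $s_k$ and elementary symmetric functions $c_k$. Put
$$\mathcal W=\Lambda(y_1,y_3,\dots)\otimes S,\qquad \deg s_k=2k,\qquad dy_k=s_k .$$
We give $s_k$ the *weight* $k$ and $y_k$ the weight $0$. The algebra $WO_n$ is generated by $S$ and the $y_k$, $k\le n$, modulo all terms of weight $>n$. The customary generators $h_k,c_k$ lead to the same cohomology and the same map $\lambda$, since both algebras are models of the truncated relative Weil algebra ([KT75]).

Throughout we fix $m\geq 0$. We write $\mathcal K$ for the set of all sets of odd integers $k$ with $3\le k<2m$, and $\mathcal V_n\subseteq\mathcal W$ for the span of the Vey monomials with $K\in\mathcal K$. For $\alpha\in\mathcal V_n$ we have
$$d\alpha=\sum_{K\in\mathcal K}\phi_K\,y_K+(\text{terms of weight}>n+1),\qquad \phi_K\in S_{n+1}.\tag{0.1}$$
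A variable monomial $y_iy_Ks_J$ contributes $s_is_J$ to $\phi_K$, and a rigid one contributes nothing. Since $i$ is the least odd index in $s_is_J$, the coefficients of the variable monomials in $\alpha$ all vanish if and only if all $\phi_K$ vanish.

Let $\mathcal P$ be the graded dual of $S$, with the product dual to $s_k\mapsto s_k\otimes1+1\otimes s_k$. Then $\mathcal P=\mathbb R[\pi_1,\pi_2,\dots]$, where $\pi_k$ is the coefficient of $s_k$, and $\langle\pi_J,s_{J'}\rangle=0$ for $J\ne J'$. We put
$$F(t)=\exp\sum_k\pi_kt^k,\qquad F(t)^M=\sum_aF_{M,a}t^a,\qquad \varepsilon_a=F_{2,a}.$$
Thus $F_{M,a}$ evaluates an element of $S_a$ at $s_1=s_2=\dots=M$, and $\mathcal P=\mathbb R[\varepsilon_1,\varepsilon_2,\dots]$. We need the ideals
$$\mathfrak a=(\varepsilon_3,\varepsilon_4,\dots),\qquad \mathfrak k=\mathfrak a+(\Delta),\qquad\text{where }\Delta=\varepsilon_1^2-4\varepsilon_2 .$$
The homomorphism $\psi\mapsto\sum_w\langle\psi,c_w\rangle x^w$ maps $F(t)$ to $1+xt$, so its kernel is $\mathfrak k$. Hence $\mathfrak k$ is prime, and $\mathfrak k_w$ is the annihilator of $c_w$. For a monomial $\nu=\prod\varepsilon_a^{k_a}$ we put $\sigma(\nu)=\sum_{a\ge3}(a-2)k_a$.

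A *structure of codimension $n$* on a manifold $Y$ is a smooth Haefliger structure, that is, the pull-back of a foliation by an arbitrary smooth map. Its normal bundle is denoted by $Q$. The differentials of the transverse coordinates generate an ideal $\mathcal I$ of forms with $\mathcal I^{n+1}=0$.

A vector bundle $E$ is *foliated* if it has local trivializations whose transition functions depend only on the transverse coordinates. A *Bott connection* $\nabla$ has its connection forms in $\mathcal I$ in these trivializations. Choose also a metric connection $\nabla^0$, and let $R_t$ be the curvature of $(1-t)\nabla^0+t\nabla$. Then
$$s_k(E)=\operatorname{Tr}R_1^k\in\mathcal I^k,\qquad y_k(E)=k\int_0^1\operatorname{Tr}\big((\nabla-\nabla^0)R_t^{k-1}\big)\,dt$$
define a morphism $\beta\mapsto\beta(E)$ from $\mathcal W$ to the forms on $Y$. It kills all terms of weight $>n$, and $\alpha(Q)$ represents $\lambda(\alpha)$ on $Y$.

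By a *line bundle* $\Lambda$ on a structure we mean a lift of its cocycle to germs $(x,x_0)\mapsto(h(x),x_0+a(x))$, together with the foliated bundle whose transition functions are $e^a$. Replacing $a$ by $ca$ defines $\Lambda^c$ for $c\in\mathbb R$. We write $\eta$ for a Bott connection form of $\Lambda$ in a global frame, and we give $d\eta\in\mathcal I$ the weight $1$.

## I. Blocks and their characteristic numbers

In this section we introduce manifolds with boundary which carry structures of codimension $n+1$ and whose boundaries are cycles in $B\Gamma_n$. Their advantage over cycles is that their invariants multiply under products.

**Remark I.1.** (a) Let $Y$ have codimension $n$, and suppose that all terms of $d\beta$ have weight $>n$. A path between two choices of metric and connections gives a closed form $\beta(E)$ on $Y\times[0,1]$. So the class of $\beta(E)$ does not depend on the choices. If $Y$ is compact and oriented, and the choices agree near $\partial Y$, then $\int_Y\beta(E)$ does not change either.

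(b) Let $E'\subseteq E$ be a foliated subbundle. Take a smooth splitting, a triangular Bott connection and the direct sum of two metric connections. The resulting forms $s_k(E),y_k(E)$ are those of $E'\oplus E/E'$. In particular, trivial subbundles and quotients may be ignored in (a), provided that near $\partial Y$ they split off compatibly with the given choices.

(c) For odd $M$, choose $u_M\in\mathcal W$, linear in the $y_k$, with $du_M=c_M$. If $E$ has rank $<M$, then $u_M(E)$ is exact. Indeed, $c_M$ vanishes for every connection on such a bundle. Hence we may deform $\nabla$ to $\nabla^0$, and then $u_M(E)=0$. ∎

**Definition I.2.** A *block of weight $w$* is a compact oriented manifold with corners $D$, with a structure of codimension $w$ and a line bundle $\Lambda$, subject to the following condition. The faces have compatible collars, and on the collar $C\times[0,\epsilon)^l$ of each corner $C$ of codimension $l\geq 1$:

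- the structure is the product of a structure of codimension $w-l$ on $C$ with the foliation of $[0,\epsilon)^l$ by points;
- $\Lambda$ is pulled back from $C$.

For $K\in\mathcal K$ we define $\Psi_K(D)=\sum_j\psi_{K,j}z^j/j!\in\mathcal P[z]$ by
$$\langle\psi_{K,j},\phi\rangle=\int_D\phi(Q)\,(d\eta)^j\,y_K(Q),\qquad\phi\in S_{w-j}.$$
The integrands have weight $w$, so they vanish on $\partial D\times[0,1]$ for every path of choices. The arguments of Remark I.1(a), (b) therefore apply to these numbers without any condition at the boundary. ∎

**Proposition I.3.** *A block $D$ of weight $n+1$ defines a class $[\partial D]\in H_\bullet(B\Gamma_n,\mathbb Z)$ with*
$$\langle\lambda(\alpha),[\partial D]\rangle=\sum_{K\in\mathcal K}\langle\Psi_K(D)|_{z=0},\phi_K\rangle\qquad\text{for }\alpha\in\mathcal V_n .$$

**Proof.** Round the corners of $\partial D$ by means of smooth hypersurfaces in the cubes $[0,\epsilon)^l$. Foliating these hypersurfaces by points, we obtain a structure of codimension $n$ on the rounded boundary. Its normal bundle differs from $Q$ by a trivial line.

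On the collars, choose connections which are pulled back from the faces. Then $d\alpha(Q)$ vanishes there, and the assertion follows from Stokes' Theorem and (0.1). ∎

**Definition I.4.** Consider the real span of the tuples $(\Psi_{K'}(D))_{K'\in\mathcal K}$ of all blocks. Let $\mathcal D_K\subseteq\mathcal P[z]$ consist of those $\Psi$ for which this span contains the tuple with $\Psi$ in position $K$ and $0$ elsewhere.

Let $\mathcal R$ be the span of the $\Psi_\emptyset(D)$ for blocks whose dimension is twice their weight. For such blocks the other components vanish, so $\mathcal R\subseteq\mathcal D_\emptyset$. ∎

Proposition I.3 shows that
$$\lambda(\alpha)=0\quad\Longrightarrow\quad\langle\mathcal D_K\cap\mathcal P_{n+1},\phi_K\rangle=0\quad\text{for all }K\in\mathcal K.\tag{1.1}$$

**Lemma I.5.** *The span of the tuples is graded by the degree in $z$, and so are $\mathcal R$ and $\mathcal D_K$. Moreover, $\mathcal R$ is a unital subalgebra of $\mathcal P[z]$, and $\mathcal R\mathcal D_K\subseteq\mathcal D_K$.*

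**Proof.** Replacing $\Lambda$ by $\Lambda^c$ replaces $z$ by $cz$. This proves the first assertion.

Let $D,D'$ be blocks of weights $w,w'$ with $\dim D'=2w'$, and give $D\times D'$ the tensor product of their line bundles. A form of weight $w+w'$ can be non-zero only if it has weight $w$ on $D$ and $w'$ on $D'$. It then has top degree on $D'$. Hence $\Psi_K(D\times D')=\Psi_K(D)\Psi_\emptyset(D')$. The unit is given by a point. ∎

**Example I.6.** (a) Let $A=\mathbb S^1\times[0,1]$ be foliated by circles. Let $\chi\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Take the line bundle with $\eta=\chi\,d\tau$, where $\tau\in\mathbb R/\mathbb Z$ is the coordinate on the circle. Then $\Psi_\emptyset(A)=\pm z$.

(b) By Thurston [Th74], the homotopy fiber of $B\Gamma_2\to B\mathrm O_2$ is $3$-connected. So $N=\mathbb C\mathrm P^2$ has a structure of codimension $2$ whose normal bundle is the Hopf bundle. Here $s_1$ is exact and $\int_Ns_2\ne0$. Thus $N$ is a closed block, and $\Psi_\emptyset(N)$ is a non-zero multiple of $\pi_2$.

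(c) Let $B$ be a closed oriented hyperbolic $3$-manifold. Its fundamental group acts on the closed ball. We flatten this action along the boundary by the method of Tsuboi [Ts84] (see also [Pa15]).

In collar coordinates, a group element has the form $(x,r)\mapsto(g(x,r),rb(x,r))$ with $b>0$. In the coordinate $t$ defined by $r=\exp(-e^{1/t})$, its second component becomes
$$t\big/\big(1+t\log(1-e^{-1/t}\log b)\big).$$
The action is now smooth and infinitely tangent to $(g(x,0),t)$ along $t=0$. We may therefore attach a collar with the product action. The associated flat ball bundle over $B$ is a block of weight $3$ and dimension $6$. Let $\psi\in\mathcal P_3$ be its invariant.

The boundary is the unit tangent bundle of $B$ with its weak stable foliation. Remark I.1(c) gives $\langle\psi,c_3\rangle=0$. The foliation is transversely holomorphic, so a complex Bott connection has $s_2=0$, and $\langle\psi,s_1s_2\rangle=0$. The contact form of the geodesic flow is, up to a factor, a Bott connection form for $\det Q$, so $\langle\psi,s_1^3\rangle\neq0$.

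Since $\langle\varepsilon_3,s_1s_2\rangle=4$, the elements $\psi$ and $\varepsilon_3$ span $\mathfrak k_3=\mathbb R\varepsilon_3\oplus\mathbb R\varepsilon_1\Delta$. ∎

## II. Blocks obtained from flat bundles

We now attach cobordisms to flat vector bundles and calculate their invariants. In even rank they give blocks.

Let $M\ge2$ and $G_M=\mathrm{SL}_M(\mathbb Q)$, a discrete group. Let $T_M\to BG_M$ be the sphere bundle of the universal flat bundle. A map $Z\to T_M$ amounts to a flat $G_M$-bundle $V$ on $Z$ with a section $v$ of its sphere bundle. It defines a structure of codimension $M-1$ on $Z$.

Choose a unimodular metric on $V$, and write the flat connection as $\nabla^0+\omega$, with $\nabla^0$ metric and $\omega$ symmetric. Then $\nabla^0\omega=0$, and $\nabla^0$ has curvature $-\omega^2$. The closed form $b_k=y_k(V)$ is a multiple of $\operatorname{Tr}\omega^{2k-1}$. It vanishes for $k=1$ and, by the Amitsur–Levitzki identity, for $k>M$.

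The dual $L$ of the line bundle $\mathbb Rv$ has the Bott connection form $\theta=-\langle\omega v,v\rangle$, and $Q$ is the quotient of $V\otimes L$ by a trivial line. We put
$$\gamma=\theta\,(d\theta)^{M-1}.$$

For the tensor product of $V$ with any line bundle with connection form $\vartheta$, we have $R_t=(t^2-1)\omega^2+t\,d\vartheta$. The traces $\operatorname{Tr}\omega^l$, $l>0$, vanish unless $l\equiv1\bmod 4$. Hence
$$s_k=M(d\vartheta)^k,\qquad y_k=M\vartheta(d\vartheta)^{k-1}+b_k+\sum_{j<k}a_{jk}\,b_j\,(d\vartheta)^{k-j}\tag{2.1}$$
with universal constants $a_{jk}$.

**Theorem II.1.** ([BY94]) *The restriction map from the continuous cohomology of $\mathrm{SL}_M(\mathbb R)$ to $H^\bullet(G_M,\mathbb R)$ is an isomorphism. Thus $H^\bullet(G_M,\mathbb R)$ is $\Lambda(b_3,b_5,\dots,b_M)$ for odd $M$. For even $M$ it is $\Lambda(b_3,\dots,b_{M-1})\otimes\mathbb R[e]/(e^2)$, where $e$ is the Euler class.* ∎

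We also use Serre's theorem that stably framed bordism agrees rationally with homology. So every real homology class is a real linear combination of closed stably framed manifolds. If such a manifold is rationally null-homologous, then a disjoint union of copies of it bounds.

**Lemma II.2.** (a) *For even $M$, the fiber integral of $\gamma$ is a non-zero multiple of $e$, and $H^\bullet(T_M,\mathbb R)=\Lambda(b_3,\dots,b_{M-1},\gamma)$.*

(b) *For odd $M$, the algebra $H^\bullet(G_M,\mathbb R)$ injects into $H^\bullet(T_M,\mathbb R)$, and $[\gamma]=-[b_M]/M$.*

**Proof.** (a) We have $d\theta=2\sum_i(\omega v)_i\wedge(\nabla^0v)_i$. So $\gamma$ is a non-zero multiple of $(\omega v)_1\wedge\dots\wedge(\omega v)_M$ times the volume form of the fiber. By Wick's formula, the mean of the first factor over the sphere is a non-zero multiple of the Pfaffian of $\omega^2$, which represents $e$ up to a factor. The second assertion now follows from the Gysin sequence.

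(b) Injectivity holds because the real Euler class vanishes in odd rank. By (2.1), the form $u_M(V\otimes L)$ is cohomologous to $\gamma+b_M/M$. It is also cohomologous to $u_M(Q)$, which is exact by Remark I.1(c). ∎

### Compactifying the fiber

Choose a smooth function $f$ with $f=1$ on $(-\infty,0]$, $f>0$ on $(-\infty,1)$ and $f=0$ on $[1,\infty)$. Let $\varphi_t$ be the flow of $f(r)\partial_r$, and put
$$\widetilde X=\big(\mathbb R^M\times(-\infty,2]\big)\setminus\big(\{0\}\times[1,2]\big),\qquad X=\widetilde X/\mathbb R,\qquad t\cdot(v,r)=(e^{-t}v,\varphi_t(r)).$$
The slices $\mathbb R^M\times\{0\}$ and $\mathbb S^{M-1}\times(-\infty,2]$ cover $X$ and show that it is a closed ball. They are related by $r=\log|v|$ for $0<|v|\le1$. The group $\mathrm{GL}_M(\mathbb R)$ acts on $X$. The action is linear near the center, and for $r>1$ it is the product of the action on the sphere with the trivial action on $r$.

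Let $D$ be a block of weight $w$, and let $Z\to T_M$ be a closed oriented manifold. The $X$-bundle associated with $V\otimes\Lambda$ over $D\times Z$ has a structure of codimension $w+M$. We pull it back to $D\times Z\times[0,1]$ along the radii through $v$, parametrized so that they stay at the center near $0$. We denote the result by $D\ltimes Z$. It satisfies the conditions of Definition I.2 except along $D\times Z\times\{0\}$, which we call its *flat end*.

The tangent bundle of $\widetilde X$ induces a foliated bundle
$$E=(V\otimes\mathcal L)\oplus\ell$$
on $D\ltimes Z$. Here $\ell$ is spanned by $\partial_r$, and the line bundle $\mathcal L$ equals $\Lambda$ on the first slice and $L$ on the second. The vertical part of the normal bundle is the quotient of $E$ by a trivial line. We may therefore calculate with $Q_D\oplus E$.

Put $\xi=\theta-\eta$. On the second slice we have $dr\equiv f(r)\xi$ modulo $\mathcal I$, so $-f'(r)\xi$ is a Bott connection form for $\ell$. Let $\rho(r)$ be $0$ for $r\le-2$ and $1$ for $r\ge-1$. For $r\le0$ we give $\mathcal L$ the Bott connection form $\vartheta=\eta+\rho(\xi-dr)$, in the frame of the first slice. For $-1\le r\le0$ this is the connection $\theta$ in the frame of the second slice, and we extend it as such. Everywhere we then have
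$$d\vartheta=d\eta+d(\rho\xi).$$

**Lemma II.3.** *Let $\Phi$ be a polynomial of weight $w+M$ in the forms $s_k(Q_D)$, $d\eta$, $s_k(E)$, $d\vartheta$, and let $K\in\mathcal K$. Up to a sign fixed by the orientations, $\int_{D\ltimes Z}\Phi\,y_K(Q_D\oplus E)$ is calculated as follows:*

1. *replace $y_k(E)$ by $b_k$ and $s_k(E)$ by $M(d\vartheta)^k$;*
2. *replace $(d\vartheta)^a$ by $\gamma\,(d\eta)^{a-M}$, or by $0$ if $a<M$;*
3. *integrate over $D\times Z$.*

**Proof.** We have $\Phi\,\mathcal I=0$, and (2.1) gives $y_k(E)\equiv b_k$ modulo $\mathcal I$ for $k\ge3$. So we may replace $y_k(E)$ by $b_k$. We now integrate over $r$.

For $r\ge0$, only the powers of $d(f'\xi)$ depend on $r$. The $j$-th power, $j\geq1$, integrates to $\pm\big[(f')^j\big]_0^2\,\xi(d\xi)^{j-1}=0$.

For $r\le0$ we have $s_k(E)=M(d\vartheta)^k$, and $(d\vartheta)^a$ integrates to
$$a\,\xi\int_0^1\big((1-\rho)\,d\eta+\rho\,d\theta\big)^{a-1}d\rho=\xi\sum_{i=0}^{a-1}(d\theta)^i(d\eta)^{a-1-i}.$$
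In the $i$-th term, the factors coming from $D$ have total weight $w+M-1-i$. This must be at most $w$, and $(d\theta)^M=0$. So only $i=M-1$ survives. Finally, we may replace $\xi$ by $\theta$, because the forms $(d\theta)^{M-1}b_{K'}$ are exact on $Z$. ∎

**Proposition II.4.** *Let $K\in\mathcal K$ and $i\geq0$.*

(a) *The operator $\varepsilon_{2+i}\partial_z^i$ preserves $\mathcal R$ and $\mathcal D_K$. Moreover, $\varepsilon_1z\in\mathcal R$.*

(b) *If $m\geq 1$, then $F_{2m,2m+i}\,\partial_z^i\mathcal R\subseteq\mathcal D_K$, and $F_{2m,a}z^{2m-a}\in\mathcal D_K$ for $0\le a\le2m$.*

**Proof.** Let $M$ be even, let $B\to BG_M$ be a closed oriented manifold, and let $Z$ be its sphere bundle. The $X$-bundle over $D\times B$ is a block, and $D\ltimes Z$ maps diffeomorphically onto it outside a set of measure zero. So Lemma II.3 calculates its invariants. By Lemma II.2(a), $\int_Z\gamma\,b_{K'}$ is a non-zero multiple of $\int_Be\,b_{K'}$.

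Take $M=2$ and a surface $B$ with non-zero Euler number. Form the $X$-bundle with $\Lambda^c$, and equip it with the pull-back of $\Lambda$. Up to a non-zero constant, its invariants are
$$\sum_ic^i\,\varepsilon_{2+i}\,\partial_z^i\Psi_{K'}(D).\tag{2.2}$$
Since $c$ is arbitrary, this proves the first part of (a).

Now take $M=2m$. By Theorem II.1 there is a real linear combination of manifolds $B$ with $\int_Be\,b_{K'}=\delta_{KK'}$. For $\dim D=2w$, the same construction gives a non-zero multiple of
$$\sum_ic^i\,F_{2m,2m+i}\,\partial_z^i\Psi_\emptyset(D)\tag{2.3}$$
in position $K$, and $0$ elsewhere. This proves the first part of (b).

Finally, let $D$ be a point, and equip the $X$-bundle with the line bundle $\mathcal L$. Its invariant is a non-zero multiple of $\sum_jF_{M,M-j}z^j/j!$. By Lemma I.5 we may separate the powers of $z$, which gives the remaining assertions. ∎

Write a monomial as $\nu=\nu'\nu''$, where $\nu'$ collects the factors $\varepsilon_1$ and $\varepsilon_2$. Applying one operator from Proposition II.4(a) for each factor of $\nu''$, we find for $\psi\in\mathcal P$:
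$$\psi\,\nu'z^{\sigma(\nu)}\in\mathcal D_K\quad\Longrightarrow\quad\psi\,\nu\in\mathcal D_K.\tag{2.4}$$
The same holds with $\mathcal R$ in place of $\mathcal D_K$.

**Corollary II.5.** (a) *$\mathcal R$ contains $z\mathcal P[z]$ and $\mathfrak k$.*

(b) *If $m\ge1$ and $a+\sigma(\nu)>2m$, then $F_{2m,a}\,\nu\in\mathcal D_K$.*

**Proof.** (a) By Example I.6 and Proposition II.4(a), $\mathcal R$ contains $z$, $\varepsilon_1z$, all $\varepsilon_a$ with $a\ge2$, and $\pi_2=(2\varepsilon_2-\varepsilon_1^2)/4$. Hence it contains $\varepsilon_1^2$ and $z\mathcal P[z]$. By (2.4) it contains $\mathfrak a$. Example I.6(c) adds $\varepsilon_1\Delta$, and therefore all multiples of $\Delta$.

(b) For $a>2m$, apply Proposition II.4(b) to $\nu z^{a-2m}\in\mathcal R$. For $a\le2m$, multiply $F_{2m,a}z^{2m-a}$ by $\nu'z^{a+\sigma(\nu)-2m}\in\mathcal R$ and use (2.4). ∎

**Remark II.6.** For $K\ne\emptyset$ these blocks do not suffice. The elements of $\mathcal D_K\cap\mathcal P$ found so far lie in $\mathfrak a+(\varepsilon_2^2)$. Let $\tilde c_n$ be the part of weight $n$ of $(1+c_1+c_2+\cdots)^{1/2}$. Then this ideal annihilates $s_1\tilde c_n$. So the class $y_1y_3\tilde c_n$ has not yet been detected for any $n$. ∎

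## III. Flat bundles of odd rank

In this section $K\in\mathcal K$ is non-empty and $M>2m$ is odd. By Lemma II.2(b) there is a real linear combination $Z$ of closed stably framed manifolds over $T_M$ with
$$\int_Zb_Kb_M=1,\qquad\int_Zb=0\ \text{ for every other monomial $b$ in }b_3,\dots,b_M.\tag{3.1}$$
Then $\int_Z\gamma\,b_{K'}=\pm\delta_{KK'}/M$ for $K'\in\mathcal K$. We carry out each construction for each manifold occurring in $Z$, passing to several copies of it where necessary, and then combine the results linearly.

Our first method fills in the flat end. Let $\mathcal J$ be the group of transformations
$$(v,x_0)\mapsto(gv+a,\ x_0+l(v)+c)$$
of $\mathbb R^M\times\mathbb R$, with $g\in G_M$, $a\in\mathbb Q^M$, $l\in(\mathbb Q^M)^*$ and $c\in\mathbb Q$. It is the semidirect product of $G_M$ with a Heisenberg group. The conditions $a=0$, $l=0$, $c\in\mathbb Z$ define a subgroup $G_M\times\mathbb Z$.

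**Lemma III.1.** *For every $\zeta\in H_q(G_M,\mathbb Q)$, the class $\zeta\times[\mathbb S^1]$ vanishes in $H_{q+1}(\mathcal J,\mathbb Q)$.*

**Proof.** The group $\mathcal J$ is a central extension of $\bar{\mathcal J}=G_M\ltimes U$ by $\mathbb Q$, where $U=\mathbb Q^M\oplus(\mathbb Q^M)^*$. Let $\kappa$ be its class, and consider the rational Gysin sequence
$$H^{q+1}(\mathcal J)\longrightarrow H^q(\bar{\mathcal J})\xrightarrow{\ \cup\kappa\ }H^{q+2}(\bar{\mathcal J}).$$
If a class in $H^{q+1}(\mathcal J)$ maps to $u$, then its value on $\zeta\times[\mathbb S^1]$ is $\pm\langle u|_{G_M},\zeta\rangle$. So we have to show that $u\cup\kappa=0$ implies $u|_{G_M}=0$.

Multiplication by $2$ on $U$ acts by $2^i$ on the row $H^\bullet(G_M,\Lambda^iU^*)$ of the Hochschild–Serre spectral sequence. Hence $H^\bullet(\bar{\mathcal J})$ is the direct sum of these rows, compatibly with products.

This automorphism lifts to $\mathcal J$ and multiplies the central subgroup $\mathbb Q$ by $4$. So $\kappa$ lies in $H^0(G_M,\Lambda^2U^*)$, where it is the canonical symplectic form. The component of $u\cup\kappa$ in the row $i=2$ is $u|_{G_M}\otimes\kappa$. Since $\mathbb Q\kappa$ is a direct summand of the $G_M$-module $\Lambda^2U^*$, this component vanishes only if $u|_{G_M}=0$. ∎

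**Proposition III.2.** *We have $F_{M,M}\,z\in\mathcal D_K$. Consequently, $F_{M,M}\,\Delta\,\nu\in\mathcal D_K$ for every monomial $\nu$ with $\sigma(\nu)>0$.*

**Proof.** Consider $\mathbb S^1\times(\mathrm{pt}\ltimes Z)$, with the structure of codimension $M$ pulled back from the second factor. Give it the flat line bundle whose holonomy around $\mathbb S^1$ is $x_0\mapsto x_0+1$. Near the flat end $\mathbb S^1\times Z$, these data come from the zero section of a flat bundle with group $G_M\times\mathbb Z\subseteq\mathcal J$.

By Lemma III.1 we may assume that $\mathbb S^1\times Z$ bounds a manifold $H_0$ over $B\mathcal J$. The associated flat bundle of affine spaces has a section which extends the zero section near the boundary. This section defines a structure of codimension $M$ on $H_0$, together with a line bundle. Its normal bundle is flat.

Gluing $H_0$ to the flat end gives a block $H$ of weight $M$. On $H\times[0,1]$ we take the last coordinate as an additional transverse coordinate. We multiply the cocycle of the line bundle by the function $\chi$ of Example I.6(a). The result is a block of weight $M+1$ with connection form $\chi\eta$.

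The coefficient of $z$ in its invariant $\Psi_{K'}$ takes on $\phi\in S_M$ the value
$$\int_{H\times[0,1]}\phi\,d(\chi\eta)\,y_{K'}=\pm\int_H\phi\,\eta\,y_{K'}=\pm\int_{\mathrm{pt}\ltimes Z}\phi\,y_{K'}=\pm\frac{\delta_{KK'}}M\langle F_{M,M},\phi\rangle .$$
The second equality holds because $\phi$ vanishes on $H_0$, and the third is Lemma II.3. Lemma I.5 now gives $F_{M,M}z\in\mathcal D_K$.

For the last assertion, multiply by $\Delta\nu'z^{\sigma(\nu)-1}\in\mathcal R$ and apply (2.4). ∎

The classes of Remark II.6 require a second method. It produces cycles directly, without exhibiting them as boundaries of blocks.

**Proposition III.3.** *Let $\alpha\in\mathcal V_n$ with $\lambda(\alpha)=0$. If $a\in\{M,M+1\}$ and $a+2j=n+1$ with $j\geq0$, then*
$$\langle F_{M,a}\,\pi_2^j,\phi_K\rangle=0 .$$

**Proof.** Substitute for $s_k$ and $y_k$ in $\alpha$ the sums of the expressions (2.1) and the corresponding forms on $N^j$. We first claim:
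$$\text{no resulting term has $b_Kb_M$ as its product of factors $b_k$.}\tag{3.2}$$
Indeed, $y_k$ contributes at most one factor $b_l$, and then $l\le k$. A monomial of $\alpha$ with only one $y$ thus yields at most one factor, whereas $b_Kb_M$ has at least two. In the other monomials, all indices of the $y$'s are less than $2m<M$.

*The case $a=M$.* Apply Stokes' Theorem to $\alpha$ on $(\mathrm{pt}\ltimes Z)\times N^j$. The outer boundary is a closed manifold with a structure of codimension $n$. It contributes $0$, since $\lambda(\alpha)=0$. The flat end contributes $0$ by (3.1) and (3.2). By Lemma II.3 and Example I.6(b), the integral of $d\alpha$ is a non-zero multiple of $\langle F_{M,M}\pi_2^j,\phi_K\rangle$.

*The case $a=M+1$.* Rescale the line bundle of $A$ so that its holonomy on the two boundary circles is $1$ and $2^{M+1}$. By Lemma II.3, the integral of $d\alpha$ over $(A\ltimes Z)\times N^j$ is a non-zero multiple of $\langle F_{M,M+1}\pi_2^j,\phi_K\rangle$. The flat end again contributes $0$ to the boundary integral.

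After rounding, the other faces of $A\ltimes Z$ form a manifold $Y$ with a structure of codimension $M$. It remains to show that
$$\int_{Y\times N^j}\alpha=0.\tag{3.3}$$

The boundary of $Y$ consists of two copies of $\mathbb S^1\times Z$ with linear holonomy. The circle acts by the scalar $h^{M+1}$, where $h=1$ on one copy and $h=2$ on the other. Map $G_M\times\mathbb Z$ to $G_{M+1}$ by
$$(g,l)\mapsto\operatorname{diag}(h^lg,\ h^{-lM}).$$
The image fixes a pole of $\mathbb S^M$. In the affine chart around this pole it acts by the given linear holonomy. So the structure near each copy of $\mathbb S^1\times Z$ is induced by a map to $T_{M+1}$.

Under this map $d\theta$ pulls back to $0$, and the $b_k$ pull back to forms on $Z$. By Lemma II.2(a), applied to the even number $M+1$, the map is rationally null-homologous. We may thus assume that $\partial Y$ bounds a manifold $P$ over $T_{M+1}$.

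Now $(Y\cup P)\times N^j$ is closed and has codimension $M+2j=n$. On $Y$ we calculate with $E$, and on $P$ with $V\otimes L$, where $V$ now has rank $M+1$. Near $\partial Y$ both bundles are the sum of the normal bundle and a trivial line, with the same connection and, for suitable choices, the same metric. Since $\lambda(\alpha)=0$, Remark I.1 gives
$$\int_{Y\times N^j}\alpha=-\int_{P\times N^j}\alpha .$$

To evaluate the right side, consider the abstract differential algebra
$$\mathcal A=\Lambda(\theta,b_3,\dots,b_M)\otimes\mathbb R[d\theta]/(d\theta)^{M+1}.$$
By Lemma II.2(a), its cohomology is $H^\bullet(T_{M+1},\mathbb R)$. Substituting (2.1) into $\alpha$ and integrating over $N^j$, we obtain an element $\beta\in\mathcal A$. It is closed, because $d\alpha$ has weight $>M+2j$. Its integral over every closed manifold over $T_{M+1}$ vanishes, because $\lambda(\alpha)=0$. Hence $\beta=d\beta'$ with $\beta'\in\mathcal A$.

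The complex $\mathcal A$ is a direct sum of subcomplexes indexed by the monomials in the $b_k$. By (3.2), we can choose $\beta'$ with no component belonging to $b_Kb_M$. On $\partial P$ the form $\theta$ is a constant multiple of $d\tau$ on each copy of $\mathbb S^1\times Z$. Therefore (3.1) gives
$$\int_{P\times N^j}\alpha=\int_P\beta=\int_{\partial P}\beta'=0 .$$
This proves (3.3). ∎

## IV. Independence of the variable classes

We now combine the preceding constructions with two algebraic lemmas, which are proved in Appendix A.

**Theorem IV.1.** *Let $n\geq1$ and $n\ge6m$. If $\alpha\in\mathcal V_n$ and $\lambda(\alpha)=0$, then $\alpha$ is a linear combination of rigid monomials. In particular, the classes*
$$\lambda(y_iy_Ks_J),\qquad i+|J|=n+1,\quad K\subseteq\{3,5,\dots,2m-1\},$$
*of the variable Vey monomials are linearly independent in $H^\bullet(B\Gamma_n,\mathbb R)$.*

**Proof.** Put $w=n+1$. We show that all $\phi_K$ in (0.1) vanish.

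By (1.1) and Corollary II.5(a), $\phi_\emptyset$ is annihilated by $\mathfrak k_w$, so it is a multiple of $c_w$. It has no term $s_w$, because $i\le n$. Hence $\phi_\emptyset=0$.

Now let $K\ne\emptyset$. By Corollary II.5(b) and Proposition III.2, all elements listed in Lemma A.1 belong to $\mathcal D_K$. So $\mathfrak a_w$ annihilates $\phi_K$, and $\phi_K$ defines a linear form on
$$(\mathcal P/\mathfrak a)_w=\mathbb R[\varepsilon_1,\varepsilon_2]_w .$$

Next, $F_{2m,2m}\mathfrak k\subseteq\mathcal D_K$ and $F_{2m,2m}\equiv\varepsilon_2^m$ modulo $\mathfrak a$. Thus the linear form vanishes on $\varepsilon_2^m\mathfrak k_{w-2m}$.

Every monomial of $\phi_K$ contains some $s_i$ with $i$ odd and $i<2m<w-4m$. So $\phi_K$ is also annihilated by
$$(8\pi_2^2+4\pi_4)^m\,\pi_{w-4m}\equiv\varepsilon_2^{2m}\,\pi_{w-4m}\pmod{\mathfrak a}.$$
The prime ideal $\mathfrak k$ has codimension one in each weight, and it contains neither $\varepsilon_2$ nor $\pi_{w-4m}$. It follows that our linear form vanishes on all multiples of $\varepsilon_2^m$. By Proposition III.3 and Lemma A.2, it is zero. ∎

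**Corollary IV.2.** (a) *For $k\le2n+4\lfloor n/6\rfloor+1$, and in particular for $k\le(8n-7)/3$, the kernel of $\lambda$ on $H^k(WO_n)$ consists of rigid classes.*

(b) *The map $\lambda$ is injective in degree $2n+6$ for $n\ge12$, and in degree $2n+10$ for $n\ge18$. In both cases its image has dimension $p(n)$.*

**Proof.** (a) In degrees $\le2n$ there are only Pontryagin classes, which are rigid. If $l\in K$, the Vey monomial $y_iy_Ks_J$ has degree at least $2n+2l$. With $m=\lfloor n/6\rfloor$, all Vey monomials in the given range therefore belong to $\mathcal V_n$.

(b) In these degrees the Vey bases consist of the monomials $y_1y_3s_J$ and $y_1y_5s_J$, respectively, with $|J|=n$. All of them are variable. ∎

Most of the cycles we have used occur in continuous families. Let $\mathcal V_{n,K}$ be the span of the variable monomials with given $K$, and let $\mathcal V_{n,K}'$ be its dual space.

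**Theorem IV.3.** *Let $n\geq1$ and $n\ge6m$. The image of the evaluation map*
$$H_\bullet(B\Gamma_n,\mathbb Z)\to\bigoplus_{K\in\mathcal K}\mathcal V_{n,K}'$$
*contains, for each $K$, a real subspace of $\mathcal V_{n,K}'$ of codimension at most $(n+3)/2$.*

**Proof.** For a single block $D$ and a single manifold $B$, the constructions leading to (2.2) and (2.3) give a family of blocks. Its tuple of invariants has the form $\sum_ic^iv_i$, with $c\in\mathbb R$.

Fix $i\ge1$. By the Vandermonde determinant, a suitable integral combination of the values at $0,c,2c,\dots$ equals $lc^iv_i$, where $l$ is a non-zero integer independent of $c$. So every real multiple of $v_i$ is an *integral* combination of tuples of blocks.

In Corollary II.5 and Proposition III.2, each element used to span $\mathfrak a_{n+1}$ was obtained in its last step from (2.2) or (2.3) with $i\ge1$. It is therefore a real linear combination of such tuples $v_i$. By Proposition I.3, each functional $\alpha\mapsto\langle\psi,\phi_K\rangle$ with $\psi\in\mathfrak a_{n+1}$ comes from an integral homology class. It remains to note that $\mathfrak a_{n+1}$ has codimension $\lfloor(n+1)/2\rfloor+1$ in $\mathcal P_{n+1}$. ∎

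For example, for $n\geq12$ the group $H_{2n+6}(B\Gamma_n,\mathbb Z)$ maps onto a real vector space of dimension at least $p(n)-(n+3)/2$.

**Problem 1.** Theorem IV.1 shows that the class $y_1y_3\tilde c_n$ of Remark II.6 is non-zero for $n\ge12$. Does it vary in a smooth family of foliations?

**Problem 2.** Is $\lambda$ injective on the rigid classes in the range of Corollary IV.2(a)? By Proposition I.3, boundaries of blocks cannot detect them.

## Appendix A. Two lemmas on the algebra $\mathcal P$

In this appendix $m\ge1$ and $w>6m$.

**Lemma A.1.** *The space $\mathfrak a_w$ is spanned by the elements of weight $w$ of the following two kinds, where $\nu$ is a monomial:*
$$F_{2m,a}\,\nu\quad\text{with }a+\sigma(\nu)>2m,\qquad\qquad F_{2m+1,2m+1}\,\Delta\,\nu\quad\text{with }\sigma(\nu)>0 .$$

**Proof.** The element $F_{2m,a}$ is the coefficient of $t^a$ in $(1+\varepsilon_1t+\varepsilon_2t^2+\cdots)^m$. It lies in $\mathfrak a$ if $a>2m$, so all the listed elements lie in $\mathfrak a$.

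Assign to the monomial $\prod\varepsilon_a^{k_a}$ the height $\sum a^2k_a$. Then $F_{2m,a}$ has a unique term of least height. It corresponds to the decomposition of $a$ into $m$ non-negative parts which differ by at most one. The unique term of least height in $F_{2m+1,2m+1}\Delta$ is a multiple of $\varepsilon_1^{2m+3}$, with coefficient $\binom{m+1/2}{2m+1}\ne0$.

By descending induction on the height, it suffices to show that every monomial $\mu=\prod\varepsilon_a^{k_a}\in\mathfrak a_w$ is the term of least height of a listed element. Suppose that it is not, and put $\sigma=\sigma(\mu)>0$. Then
$$\sigma\le2m,\qquad k_1\le2m+2,\qquad k_2+k_3\le m-1 .$$
The first inequality comes from $a=0$, and the second from the elements of the second kind. If the third failed, we could write $\mu=\varepsilon_2^{m-i}\varepsilon_3^i\nu$ and use $a=2m+i$.

Since $2\sum_{a\ge3}k_a\le k_3+\sigma$, we have
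$$w=k_1+2k_2+2\sum_{a\ge3}k_a+\sigma\le(k_1+k_2)+(k_2+k_3)+2\sigma .$$

If $k_1+k_2<m$, this gives $w\le6m-2$. Otherwise $\mu$ is divisible by $\varepsilon_1^{m-k_2}\varepsilon_2^{k_2}$, the term of least height of $F_{2m,m+k_2}$. Our assumption then forces $k_2+\sigma\le m$, and so
$$w\le(2m+2)+(m-1)+2m=5m+1 .$$
Both cases contradict $w>6m$. ∎

**Lemma A.2.** *Let $\delta\in\{0,1\}$ be such that $w-\delta$ is odd. Then the elements*
$$F_{M,M+\delta}\;\pi_2^{(w-M-\delta)/2},\qquad M\text{ odd},\quad2m<M\le w-\delta,$$
*span the part of weight $w$ of $\mathcal P/(\mathfrak a+(\varepsilon_2^m))$.*

**Proof.** The substitution $F(t)^2=(1+t)(1+xt)$ sends $\varepsilon_1^{w-2i}\varepsilon_2^i$ to $(1+x)^{w-2i}x^i$. It therefore identifies the space in question with $\mathbb R[x]/(x^m)$. It sends $\pi_2$ to $-(1+x^2)/4$, and $F_{M,M+\delta}$ to
$$\sum_{i<m}\binom{M/2}{M+\delta-i}\binom{M/2}{i}x^i=\binom{M/2}{M+\delta}\sum_{i<m}\binom{M/2}{i}\prod_{l=0}^{i-1}\frac{M+\delta-l}{l+1-\delta-M/2}\;x^i .$$
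The factor in front is non-zero because $M$ is odd.

Up to non-zero scalars, our elements are thus $\sum_{i<m}r_i(M)x^i$. Here the $r_i$ are rational functions with a common denominator of degree $m-1$, which has no odd integer root. The coefficient of $x^{2l}$ in $(1+x^2)^{(w-M-\delta)/2}$ has degree $l$ in $M$. Hence
$$r_i(M)\sim(-M)^i/i!\qquad\text{for }M\to\infty .$$

A non-trivial linear combination of $r_0,\dots,r_{m-1}$ is therefore a non-zero rational function whose numerator has degree at most $2m-2$. It cannot vanish at all admissible $M$, since there are at least $2m+1$ of them. ∎

## References

[Ba78] Baker, D., *On a class of foliations and the evaluation of their characteristic classes*, Comment. Math. Helv. **53** (1978), 334–363.

[BN08] Billig, Y., and K.-H. Neeb, *On the cohomology of vector fields on parallelizable manifolds*, Ann. Inst. Fourier **58** (2008), 1937–1982.

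[BY94] Borel, A., and J. Yang, *The rank conjecture for number fields*, Math. Res. Lett. **1** (1994), 689–699.

[BH72] Bott, R., and A. Haefliger, *On characteristic classes of $\Gamma$-foliations*, Bull. Amer. Math. Soc. **78** (1972), 1039–1044.

[Fu77] Fuks, D. B., *Non-trivialité des classes caractéristiques de $\mathfrak g$-structures. Applications aux classes caractéristiques de feuilletages*, C. R. Acad. Sci. Paris **284** (1977), A1017–A1019.

[Go74] Godbillon, C., *Cohomologies d'algèbres de Lie de champs de vecteurs formels*, Séminaire Bourbaki, Exp. 421, Lecture Notes in Math. **383** (1974), 69–87.

[He73] Heitsch, J. L., *Deformations of secondary characteristic classes*, Topology **12** (1973), 381–388.

[He78] —, *Independent variation of secondary classes*, Ann. of Math. **108** (1978), 421–460.

[Hu81] Hurder, S., *On the secondary classes of foliations with trivial normal bundles*, Comment. Math. Helv. **56** (1981), 307–326.

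[Hu23] —, *Characteristic classes for flat Diff(M)-foliations*, arXiv:2311.09160.

[Hu24] —, *Rigid secondary characteristic classes*, arXiv:2403.09371.

[KT75] Kamber, F. W., and Ph. Tondeur, "Foliated Bundles and Characteristic Classes," Lecture Notes in Math. **493**, Springer, 1975.

[KT79] —, *On the linear independence of certain cohomology classes of $B\Gamma_q$*, Adv. in Math. Suppl. Stud. **5** (1979), 213–263.

[Pa15] Parkhe, K., *Smooth gluing of group actions and applications*, Proc. Amer. Math. Soc. **143** (2015), 203–212; arXiv:1210.2325.

[Ra80] Rasmussen, O. H., *Continuous variation of foliations in codimension two*, Topology **19** (1980), 335–349.

[Th72] Thurston, W., *Noncobordant foliations of $S^3$*, Bull. Amer. Math. Soc. **78** (1972), 511–514.

[Th74] —, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. **80** (1974), 304–307.

[Ts84] Tsuboi, T., *$\Gamma_1$-structures avec une seule feuille*, Astérisque **116** (1984), 222–234.
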